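# A short proof that the quenched and annealed rate functions of a random walk in a weakly disordered environment agree on the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazaes, Mukherjee, Ramírez and Saglietti proved that, in dimension $d\ge4$ and at low disorder, the quenched and annealed rate functions of a random walk in an i.i.d. uniformly elliptic environment agree on compact subsets of the open faces of the $\ell^1$ unit sphere. We give a short elementary proof. It uses nothing about the model beyond the large deviation principles that define the two functions. It also gives an explicit threshold that does not depend on the ellipticity constant.

## 1. Introduction

### Setting

Let $|\cdot|$ be the $\ell^1$ norm, $\mathbb V=\{\pm e_1,\dots,\pm e_d\}$, and $\partial\mathbb D=\{x\in\mathbb R^d:|x|=1\}$. Let $\partial\mathbb D_{d-2}$ be the set of points of $\partial\mathbb D$ with a zero coordinate.

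Under $\mathbb P$, with expectation $\mathbb E$, let $(\omega(y,\cdot))_{y\in\mathbb Z^d}$ be i.i.d. probability vectors on $\mathbb V$ with $\omega(y,e)\ge\kappa>0$. Under the quenched law $P_\omega$, the walk $X$ starts at $0$ and jumps from $y$ to $y+e$ with probability $\omega(y,e)$. The annealed law is $P=\mathbb EP_\omega$. Put
$$
\alpha(e)=\mathbb E\,\omega(0,e),\qquad \xi(y,e)=\frac{\omega(y,e)}{\alpha(e)},\qquad \mathrm{dis}(\mathbb P)=\max_e\|\xi(0,e)-1\|_{L^\infty(\mathbb P)}.
$$

Varadhan [9] proved that $X_n/n$ satisfies a large deviation principle under $P$, and under $P_\omega$ for almost every $\omega$. The respective rate functions $I_a$ and $I_q$ are deterministic and lower semicontinuous. We use this only for the events
$$A_{n,\delta}=\{|X_n/n-x|\le\delta\},$$
with $x$ fixed. For each $\delta>0$, almost surely,
$$
-I_q(x)\ \le\ \limsup_{n\to\infty}\frac1n\log P_\omega(A_{n,\delta})\ \le\ -\inf_{|z-x|\le\delta}I_q(z). \tag{1}
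$$
The right side tends to $-I_q(x)$ as $\delta\downarrow0$, by lower semicontinuity. The same statements hold for $P$ and $I_a$.

### Known results

The main theorem of Bazaes, Mukherjee, Ramírez and Saglietti is the following.

**Theorem A** ([1, Theorem 2.1]). *Let $d\ge4$ and $\kappa>0$, and let $\mathcal K\subset\partial\mathbb D\setminus\partial\mathbb D_{d-2}$ be compact. There is $\varepsilon=\varepsilon(d,\kappa,\mathcal K)>0$ such that $\mathrm{dis}(\mathbb P)<\varepsilon$ implies $I_q=I_a$ on $\mathcal K$.*

Earlier, Yilmaz proved equality near the velocity for space-time environments in at least three space dimensions [10], and for $d\ge4$ under Sznitman's condition (T) [11]. The analogue of Theorem A in the interior of the unit ball, away from the origin, is proved in [2]. Chen [4] extends both low-disorder theorems to finitely dependent environments and remarks on lower-dimensional faces. I know of no proof of Theorem A in the literature that is simpler than the original.

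### What is new

For $x\in\partial\mathbb D$, let $g(x)$ be the product of the largest and the fourth largest of $|x_1|,\dots,|x_d|$. Define
$$
H(x)=\sum_{i:\,x_i\ne0}|x_i|\log\frac{|x_i|}{\alpha(\mathrm{sgn}(x_i)e_i)},\qquad \sigma^2=\max_e\operatorname{Var}\xi(0,e).
$$

**Theorem 1.** *Let $d\ge4$ and $x\in\partial\mathbb D$. If $g(x)>0$ and $\sigma^2\le g(x)$, then $I_q(x)=I_a(x)=H(x)$.*

Theorem 1 contains Theorem A. Indeed, $m=\min_{x\in\mathcal K}\min_i|x_i|$ is positive, $g\ge m/d$ on $\mathcal K$, and $\sigma\le\mathrm{dis}(\mathbb P)$. So one may take
$$\varepsilon=\sqrt{m/d}.$$

The main contribution is the proof, which is complete in Section 2. The explicit threshold, its independence of $\kappa$, and the use of a variance in place of a supremum norm are by-products. Section 3 compares the two proofs. Section 4 is a supplement, not needed for Theorem A, that recovers the other theorems of [1].

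The tools are classical. They are Cramér's change of measure, the Fourier formula for the Green function, and the second moment computation for directed polymers [3, 5]. That computation, and the observation that nearly directed paths rarely revisit a site, are also used in [1].

## 2. Proof of Theorem 1

After reflecting and permuting the coordinates, we may assume $x_1\ge\dots\ge x_d\ge0$. Then $x$ is a probability vector and $g:=g(x)=x_1x_4$. Call the sum of the coordinates of a site its *height*.

The inequality $I_a(x)\le I_q(x)$ is standard. By Markov's inequality and Borel–Cantelli, almost surely $P_\omega(A_{n,\delta})\le n^2P(A_{n,\delta})$ for all large $n$, and (1) gives the claim. It remains to prove $I_a(x)\ge H(x)$ and $I_q(x)\le H(x)$.

### Step 1. $I_a(x)\ge H(x)$

Let $\gamma=(\gamma_0,\dots,\gamma_n)$ be a nearest-neighbour path from $0$ with steps $\Delta_j=\gamma_{j+1}-\gamma_j$. Let $b$ be the number of its steps in $\{-e_1,\dots,-e_d\}$. The path ends at height $n-2b$, so at least $n-2b$ of the sites $\gamma_0,\dots,\gamma_{n-1}$ are distinct.

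In the product $P_\omega(\gamma)=\prod_{j<n}\omega(\gamma_j,\Delta_j)$, the factors coming from first visits are independent. There are at most $2b$ other factors, and we bound each by $1\le\alpha(\Delta_j)/\kappa$. Hence
$$
P(\gamma)\le\kappa^{-2b}\prod_{j<n}\alpha(\Delta_j). \tag{2}
$$

For $T>0$, put $\vartheta_i=\log\frac{Tx_i+1}{\alpha(e_i)}\ge0$. By (2),
$$
\sum_\gamma P(\gamma)e^{\vartheta\cdot\gamma_n}\le\Big(\sum_i\alpha(e_i)e^{\vartheta_i}+\kappa^{-2}\sum_i\alpha(-e_i)e^{-\vartheta_i}\Big)^n\le(T+d+\kappa^{-2})^n.
$$
The left side is at least $e^{n(\vartheta\cdot x-\delta|\vartheta|)}P(A_{n,\delta})$. So the annealed form of (1), with $\delta\downarrow0$, gives
$$
I_a(x)\ge\sum_i x_i\log\frac{Tx_i+1}{\alpha(e_i)\,(T+d+\kappa^{-2})}.
$$
The right side tends to $H(x)$ as $T\to\infty$.

### Step 2. Two directed walks with drift $x$ rarely meet

Under a law $Q$, let $S$ and $S'$ be independent random walks from $0$ that take the step $e_i$ with probability $x_i$. Put
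$$L=\#\{j\ge0:S_j=S'_j\},\qquad G=E_QL.$$

Let $\varphi(t)=\sum_kx_ke^{\mathrm i\pi t_k}$. The characteristic function of $S_j-S'_j$ at $\pi t$ is $|\varphi(t)|^{2j}$. Fourier inversion and summation over $j$ give
$$
G=2^{-d}\int_{[-1,1]^d}\frac{dt}{1-|\varphi(t)|^2}.
$$

Let $u_k\in[-1,1)$ equal $t_k-t_1$ modulo $2$. Since $1-\cos\pi u\ge2u^2$ on $[-1,1]$,
$$
1-|\varphi(t)|^2=\sum_{k,l}x_kx_l\big(1-\cos\pi(t_k-t_l)\big)\ge2x_1\sum_{k=2}^4x_k(1-\cos\pi u_k)\ge4g\,(u_2^2+u_3^2+u_4^2).
$$
When $t$ is uniform on $[-1,1]^d$, the vector $(u_2,u_3,u_4)$ is uniform on $[-1,1]^3$. This cube lies in the Euclidean ball of radius $\sqrt3$, so
$$
G\le\frac1{4g}\cdot\frac18\int_0^{\sqrt3}\frac{4\pi r^2\,dr}{r^2}=\frac{\pi\sqrt3}{8g}<\frac1g. \tag{3}
$$

### Step 3. A second moment bound

Define
$$
w_n(S)=\prod_{j<n}\xi(S_j,S_{j+1}-S_j),\qquad W_n=E_Q\,w_n(S).
$$
Both $S_j$ and $S'_j$ have height $j$. So for fixed paths, factors with different $j$ involve different sites and are independent. Therefore $\mathbb E\,w_n(S)=1$ and
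$$
\mathbb EW_n^2=E_Q\prod_{j<n:\ S_j=S'_j}c_j,\qquad c_j=\mathbb E\big[\xi(0,S_{j+1}-S_j)\,\xi(0,S'_{j+1}-S'_j)\big]. \tag{4}
$$

By Cauchy–Schwarz, $c_j\le1+\sigma^2\le1+g$. The variable $L$ counts the visits of the random walk $S-S'$ to its starting point, so it is geometric with mean $G$. By (3), $Q(L\ge k)=(1-1/G)^{k-1}\le(1-g)^{k-1}$. Hence
$$
\sup_n\mathbb EW_n^2\le E_Q(1+g)^L\le\sum_{k\ge1}(1+g)^k(1-g)^{k-1}<\infty.
$$

### Step 4. $I_q(x)\le H(x)$

Fix $\delta>0$ and let
$$Y_n=E_Q\big[w_n(S);\ |S_n/n-x|\le\delta\big].$$
Put $\theta_i=\log(x_i/\alpha(e_i))$ if $x_i>0$, and $\theta_i=0$ otherwise, so that $\theta\cdot x=H(x)$. Every $n$-step path $\gamma$ that $S$ can follow satisfies $Q(\gamma)\,w_n(\gamma)=e^{\theta\cdot\gamma_n}P_\omega(\gamma)$. Summing over those that end within $\delta n$ of $nx$ gives
$$
Y_n\le e^{n(H(x)+\delta|\theta|)}\,P_\omega(A_{n,\delta}). \tag{5}
$$

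Suppose that $I_q(x)>H(x)$. For small enough $\delta$, (1) and (5) give $Y_n\to0$ almost surely. Since $0\le Y_n\le W_n$, Step 3 shows that $(Y_n)$ is uniformly integrable. Thus $\mathbb EY_n\to0$. But
$$\mathbb EY_n=Q(|S_n/n-x|\le\delta)\longrightarrow1$$
by the weak law of large numbers. This contradiction proves Theorem 1, and with it Theorem A. $\qquad\blacksquare$

## 3. Comparison with the original proof

The proof in [1, Section 3] uses six lemmas and a proposition. It first identifies a quenched logarithmic moment generating function on a ball of tilts. From this it derives a second large deviation principle, for a projected walk on a face. It must then show that the new rate functions are the restrictions of $I_q$ and $I_a$.

The proof above constructs no second large deviation principle. A boundary velocity is itself a step distribution, so there is no tilt to solve for. Also, $I_q$ is deterministic, so it suffices to rule out that $Y_n\to0$ almost surely. No limit has to be shown to exist or to be positive.

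| Ingredient of [1] | Here |
|---|---|
| Projection onto a hyperplane | Not needed |
| Martingale convergence, and an ergodic zero–one law for positivity of the limit | Uniform integrability |
| Gärtner–Ellis theorem and exposed points | Weak law of large numbers |
| Four theorems of [8] on quenched free energies | Not needed |
| Convexity and continuity of the rate functions | Not needed |
| Range of the gradient map, and covering arguments for uniformity | The explicit bound (3) |
| Khas'minskii's lemma, a smoothed Fourier bound, a uniform Taylor expansion | A geometric series and (3) |
| Annealed point-to-point limit, by Stirling's formula and a space-time comparison | One Chernoff bound |

## 4. Supplement: the other theorems of [1]

Throughout the proofs in this section, we reflect coordinates so that the face in question has nonnegative coordinates.

### 4.1 The formula for the rate functions

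Step 1, inequality (5) and the limit $\mathbb EY_n\to1$ use neither hypothesis of Theorem 1. Taking expectations in (5) gives $I_a(x)\le H(x)$. Hence
$$I_a=H\quad\text{on all of }\partial\mathbb D. \tag{6}$$

Let $\lambda(v)=\sum_e\alpha(e)e^{v\cdot e}$. Jensen's inequality gives
$$
\log\lambda(v)\ge\log\sum_{i:\,x_i>0}x_i\,\frac{\alpha(e_i)e^{v_i}}{x_i}\ge v\cdot x-H(x).
$$
The vector $\vartheta$ of Step 1 has $\lambda(\vartheta)\le T+d+1$. Letting $T\to\infty$, we conclude that $H(x)=\sup_v\,(v\cdot x-\log\lambda(v))$. Together with Theorem 1 and Theorem 2 below, this is [1, Theorem 2.6].

### 4.2 Small imbalance

For $s\in\{\pm1\}^d$, let $\partial\mathbb D(s)=\{x\in\partial\mathbb D:s_ix_i\ge0\text{ for all }i\}$, and put
$$
a=\sum_i\alpha(s_ie_i),\qquad \bar x=\frac1a\sum_i\alpha(s_ie_i)\,s_ie_i,\qquad \mathrm{imb}_s=\Big\|\frac1a\sum_i\omega(0,s_ie_i)-1\Big\|_{L^\infty(\mathbb P)}.
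$$
The next statement is [1, Theorem 2.3] with explicit constants.

**Theorem 2.** *Let $d\ge4$ and $\mathrm{imb}_s\le\kappa^2/2$. Then $I_q(x)=I_a(x)$ for all $x\in\partial\mathbb D(s)$ with $|x-\bar x|\le\kappa^3/2$. On $\partial\mathbb D(s)$, both functions have minimum $-\log a$, attained only at $\bar x$.*

*Proof.* Take such an $x$. Since $\bar x_i\ge\kappa$, we have $x_i\ge\kappa/2$ and $g=g(x)\ge\kappa^2/4$. The variable $\zeta=\sum_ix_i\xi(0,e_i)$ has mean $1$. Since $0\le\xi\le1/\kappa$,
$$|\zeta-1|\le\mathrm{imb}_s+|x-\bar x|/\kappa\le\kappa^2.$$
As $\kappa\le1/(2d)\le1/8$, it follows that $\operatorname{Var}\zeta\le\kappa^4\le\kappa g$.

Only the bound on (4) needs a new proof. As in [10, Lemma 1], we decompose at the meeting times $0=\tau_0<\tau_1<\cdots$ of $S$ and $S'$. We have $E_Qc_0=\mathbb E\zeta^2\le1+\kappa g$. Also $c_0\ge\kappa$, because $\xi\ge\kappa$ and $\mathbb E\xi=1$. Since $Q(\tau_1=\infty)=1/G>g$,
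$$
\rho:=E_Q[c_0;\ \tau_1<\infty]\le1+\kappa g-\kappa/G<1.
$$
Split (4) according to the last meeting before time $n$. The strong Markov property gives
$$
\mathbb EW_n^2\le\sum_{k\ge0}E_Q[c_{\tau_0}\cdots c_{\tau_k};\ \tau_k<\infty]=\mathbb E\zeta^2\sum_{k\ge0}\rho^k<\infty.
$$
Step 4 now yields $I_q(x)=I_a(x)$.

Finally, for every $z$ in the face,
$$I_q(z)\ge I_a(z)=H(z)=-\log a+\sum_iz_i\log(z_i/\bar x_i).$$
The last sum is a relative entropy, so it is positive unless $z=\bar x$. At $\bar x$, both rate functions equal $-\log a$. $\blacksquare$

### 4.3 The phase transition

Let $\alpha$ be a strictly positive probability vector on $\mathbb V$. Let $\eta(y,\cdot)$ be i.i.d. centred vectors with $\sum_e\alpha(e)\eta(y,e)=0$ and $\max_e|\eta(y,e)|=1$. For $0\le\varepsilon<1$, set
$$\omega_\varepsilon(y,e)=\alpha(e)(1+\varepsilon\eta(y,e)),$$
and let $D(x,\varepsilon)$ be $I_q(x)-I_a(x)$ for this environment. Clearly $D(x,0)=0$.

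**Theorem 3** ([1, Theorem 2.9]). *Let $d\ge4$. For each $x\in\partial\mathbb D$, the function $D(x,\cdot)$ is continuous and nondecreasing. The threshold $\varepsilon_c(x)=\sup\{\varepsilon:D(x,\varepsilon)=0\}$ lies in $(0,1)$ on a nonempty relatively open subset of $\partial\mathbb D\setminus\partial\mathbb D_{d-2}$.*

We replace the FKG argument of [1] by a convex-order coupling, an idea used for polymers in [6, 7]. The last part uses fractional moments, as in [12].

*Proof.* By (6), $I_a(x)$ does not depend on $\varepsilon$. Fix $\varepsilon'<\varepsilon$. Both environments have ellipticity constant $\kappa=(1-\varepsilon)\min_e\alpha(e)$.

*Continuity.* We have $|\log\omega_\varepsilon-\log\omega_{\varepsilon'}|\le(\varepsilon-\varepsilon')/(1-\varepsilon)$. By (1), the two values of $I_q(x)$ differ by at most the same amount.

*Monotonicity.* Construct $\tilde\omega$ from $\omega_\varepsilon$ as follows. Independently at each site, keep the vector with probability $\varepsilon'/\varepsilon$, and otherwise replace it by a fresh independent copy. Then $\tilde\omega$ has the law of $\omega_\varepsilon$. Given $\eta$, its sites are independent with means $\omega_{\varepsilon'}(y,\cdot)$. So the proof of (2) gives
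$$\mathbb E[P_{\tilde\omega}(\gamma)\mid\eta]\le\kappa^{-2b}P_{\omega_{\varepsilon'}}(\gamma).$$
Paths in $A_{n,\delta}$ have $2b\le\delta n$. By Markov's inequality and Borel–Cantelli, almost surely
$$P_{\tilde\omega}(A_{n,\delta})\le n^2\kappa^{-\delta n}P_{\omega_{\varepsilon'}}(A_{n,\delta})$$
for all large $n$. Now (1), with $\delta\downarrow0$, gives $D(x,\varepsilon)\ge D(x,\varepsilon')$.

*The threshold.* Theorem 1 gives $\varepsilon_c(x)\ge\sqrt{g(x)}>0$ off $\partial\mathbb D_{d-2}$. For the upper bound, fix $\varepsilon\in(0,1)$, write $\omega=\omega_\varepsilon$, and put $\beta(e)=\mathbb E\sqrt{\omega(0,e)}\in[\kappa,1]$.

Repeat Step 1 with $\sqrt\omega$ and $\beta$ in place of $\omega$ and $\alpha$, so that now $\vartheta_i=\log\frac{Tx_i+1}{\beta(e_i)}$. This gives
$$
\mathbb E\sqrt{P_\omega(A_{n,\delta})}\le\sum_{\gamma\in A_{n,\delta}}\mathbb E\sqrt{P_\omega(\gamma)}\le e^{-n(\vartheta\cdot x-\delta|\vartheta|)}(T+d+d\kappa^{-2})^n.
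$$
Apply Markov's inequality, Borel–Cantelli and (1), and then let $\delta\downarrow0$ and $T\to\infty$. We obtain $\frac12I_q(x)\ge\sum_ix_i\log(x_i/\beta(e_i))$. By (6),
$$
D(x,\varepsilon)\ge\sum_ix_i\log\frac{x_i\,\alpha(e_i)}{\beta(e_i)^2}. \tag{7}
$$

Some $\eta(0,e)$ is nonconstant, and by symmetry we may take $e=e_1$. Then $\beta(e_1)^2<\alpha(e_1)$. The right side of (7) is continuous on the face and positive at $x=e_1$. Hence $\varepsilon_c(x)\le\varepsilon<1$ at all points of the open face close enough to $e_1$. $\blacksquare$
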